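\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,stmaryrd,tikz,enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{topsep=0.5ex,itemsep=0.3ex,parsep=0.3ex}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\indeg}{\Delta^-}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\stw}{stw}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}

\title{\bf Short Proofs for Sparse Products\\ and Simple Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hendrey, Wood and Yip [arXiv:2508.11402] proved that, for $k\geq 2$, each graph of simple treewidth $k$ is contained in the directed product of two oriented digraphs whose treewidth and maximum indegree are at most $k-1$. We give a short, self-contained proof. It is a greedy construction in which each step creates one new row or column of the product and puts at most two vertices on it. No positions are held in reserve, and no reduction to simple $k$-trees is needed. We also give short proofs of their two lower bounds, one of which shows that the treewidth bound $k-1$ is optimal.
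\end{abstract}

\section{Introduction}

A product structure theorem places every graph of some class inside a product of much simpler graphs, so that questions about the class can be passed to the factors. All our graphs are finite and simple, and $G$ is \defn{contained} in $G'$ if $G'$ has a subgraph isomorphic to $G$. The \defn{strong product} $H_1\boxtimes H_2$ is the graph on $V(H_1)\times V(H_2)$ in which two distinct pairs are adjacent when they are equal or adjacent in each coordinate.

Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW} showed that each planar graph is contained in some $H\boxtimes P\boxtimes K_3$, where $H$ has treewidth at most $3$ and $P$ is a path. Distel, Hendrey, Karol, Wood and Yip~\cite{DHKWY} found hosts of the form $H_1\boxtimes H_2\boxtimes K_2$, where $H_1$ and $H_2$ have treewidth at most $2$. A host of the second kind can be far denser than the graph inside it: already two stars have a large complete bipartite graph in their product. Liu, Norin and Wood~\cite{LNW} avoided this by directing the factors.

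\subsection{Directed Product}

For a digraph $\vec H$, let $H$ be its underlying graph and $\indeg(\vec H)$ its maximum indegree. We write $N^-[a]$ for the set consisting of a vertex $a$ and its in-neighbours, and $N^-[X]:=\bigcup_{a\in X}N^-[a]$. Digraphs may have pairs of opposite arcs, and those without such a pair are \defn{oriented}.

The \defn{directed product} of $\vec H_1$ and $\vec H_2$ is the digraph on $V(H_1)\times V(H_2)$ with an arc from $(a,b)$ to a different pair $(a',b')$ whenever $a\in N^-[a']$ and $b\in N^-[b']$. Its underlying graph is denoted by $\vec H_1\boxslash\vec H_2$. If the factors have maximum indegrees $s$ and $t$, then indegrees in the product are less than $(s+1)(t+1)$, so the product is sparse.

\subsection{Treewidth and Simple Treewidth}

A \defn{tree-decomposition} of $G$ assigns a \defn{bag} $B_z\subseteq V(G)$ to each node $z$ of a tree $T$, so that the ends of each edge share a bag, and the nodes whose bags contain any given vertex form a non-empty subtree. The \defn{treewidth} $\tw(G)$ is the least $k$ for which $G$ has a tree-decomposition with all bags of size at most $k+1$. Following~\cite{HMSTW}, such a decomposition is \defn{$k$-simple} if, in addition, no $k$ vertices lie together in the bags of three nodes. The \defn{simple treewidth} $\stw(G)$ is the least $k$ for which $G$ has a $k$-simple tree-decomposition. Note that a $k$-simple decomposition is also $(k+1)$-simple. Outerplanar graphs have simple treewidth at most $2$, and planar graphs of treewidth at most $3$ have simple treewidth at most $3$; see~\cite{HMSTW,KU,KV}.

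\medskip
\textbf{Goals of the paper.} We give simpler proofs of the main theorem of Hendrey, Wood and Yip~\cite{HWY} (Theorem~\ref{thm:upper}) and of their two accompanying lower bounds (Theorems~\ref{thm:lower} and~\ref{thm:strong}). All three statements are theirs. The only outside fact used in the proofs is the standard one that every clique lies in a bag of every tree-decomposition.

\subsection{Embedding into Directed Products with Bounded Indegree}

\begin{restatable}[\cite{HWY}]{thm}{upperthm}
\label{thm:upper}
Let $k\geq 2$ and let $G$ be a graph with $\stw(G)\leq k$. Then there are oriented digraphs $\vec H_1,\vec H_2$ such that $\vec H_1\boxslash\vec H_2$ contains $G$, and $\tw(H_i)\leq k-1$ and $\indeg(\vec H_i)\leq k-1$ for both $i$.
\end{restatable}

The statement in~\cite{HWY} allows $k=1$, but that case must be excluded: $K_2$ has simple treewidth $1$, while factors of maximum indegree $0$ have an edgeless product. The cases $k=2$ and $k=3$ apply to outerplanar graphs and to planar graphs of treewidth $3$. For $k=2$ the factors are forests, and each becomes a tree of maximum indegree at most $1$ on adding a new vertex with an arc to every source.

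The proof in~\cite{HWY} first completes $G$ to a simple $k$-tree, which takes an appendix on extremal tree-decompositions. It then inserts the vertices one at a time. Usually a vertex is given a new coordinate in one factor. This is impossible when its earlier neighbours form a `diagonal' $k$-clique, and then it goes to a point that was held in reserve for that clique. Six invariants are maintained, and much of the work lies in identifying the reserved points and showing that they remain free.

We keep these two kinds of placement but change their timing. Inserting a vertex creates at most one diagonal $k$-clique, and at most one further vertex is waiting for that clique. We insert that vertex \emph{immediately}, on the row or column just created, where there is plainly room for it. So nothing has to be reserved. The argument also accepts cliques of any size up to $k$, so the completion to a simple $k$-tree disappears.

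For ordinary treewidth, no such saving in the factors is possible.

\begin{restatable}[\cite{HWY}]{thm}{lowerthm}
\label{thm:lower}
For all $s,t,k\geq 1$, some graph $G$ of treewidth $k$ has the following property. If $\vec H_1\boxslash\vec H_2$ contains $G$, where $\indeg(\vec H_1)\leq s$ and $\indeg(\vec H_2)\leq t$, then some $(k+1)$-clique of $G$ projects injectively to one of the factors. In particular, $\tw(H_1)\geq k$ or $\tw(H_2)\geq k$.
\end{restatable}

As in~\cite{HWY}, we build $G$ by repeatedly attaching many vertices to cliques, and use the indegree bounds to rule out all but a few positions for them. The proof there goes on to analyse cliques that maximise the total size of their two projections, using several special types of vertex. We replace that analysis by a direct induction that grows a diagonal clique. It follows that the treewidth bound in Theorem~\ref{thm:upper} is optimal.

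\begin{cor}[\cite{HWY}]
\label{cor:tight}
For all $s,t\geq 1$ and $k\geq 2$, some graph of simple treewidth $k$ is contained in no $\vec H_1\boxslash\vec H_2$ with $\indeg(\vec H_1)\leq s$, $\indeg(\vec H_2)\leq t$ and $\tw(H_1),\tw(H_2)\leq k-2$.
\end{cor}

\subsection{Embedding into Strong Products}

The last result needs no assumption on indegrees.

\begin{restatable}[\cite{HWY}]{thm}{strongthm}
\label{thm:strong}
Let $1\leq p,q\leq k-2$ and $p+q\leq k$. Then some graph of simple treewidth $k$ is contained in no $H_1\boxtimes H_2$ with $\tw(H_1)\leq p$ and $\tw(H_2)\leq q$.
\end{restatable}

In~\cite{HWY} this is derived from the corresponding lower bound for treewidth, due to Liu, Norin and Wood~\cite{LNW}. Our construction and the final two-star configuration follow~\cite{HWY}. Encoding cliques as bipartite graphs lets us reach that configuration in a few lines, without the result of~\cite{LNW}.

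\medskip
\textbf{Outline of the paper.} Section~\ref{s:prelim} sets up notation and a vertex ordering. Sections~\ref{s:upper}, \ref{s:lower} and~\ref{s:strong} prove Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:strong}, and can be read independently of one another.

\section{Preliminaries}
\label{s:prelim}

We abbreviate $S\cup\{v\}$ to $S+v$ and $S\setminus\{v\}$ to $S-v$. A \defn{$k$-clique} is a set of $k$ pairwise adjacent vertices. A vertex outside a clique $C$ is \defn{attached} to $C$ if it is adjacent to all of $C$.

An \defn{embedding} of $G$ in a product maps the vertices of $G$ to distinct points of the product, and adjacent vertices to adjacent points. Given an embedding, we identify each vertex $v$ with its point $(P_1(v),P_2(v))$. If $C$ is a clique of $G$, then $P_i(C)$ is a clique of $H_i$. We call $C$ \defn{diagonal} if both $P_1$ and $P_2$ are injective on it. This terminology is from~\cite{HWY}.

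\begin{obs}
\label{obs:leaf}
Let $G'$ be obtained from $G$ by adding a vertex $v$ whose neighbourhood is a clique $C$ with $|C|\leq j$. If $\tw(G)\leq j$ then $\tw(G')\leq j$, and if $\stw(G)\leq j+1$ then $\stw(G')\leq j+1$.
\end{obs}

\begin{proof}
Hang a new leaf bag $C+v$ from a bag containing $C$. A set of $j+1$ vertices in the new bag includes $v$, so it lies in no other bag.
\end{proof}

The next lemma is the easy direction of the description of simple treewidth by chordal supergraphs in~\cite{HMSTW}.

\begin{lem}
\label{lem:order}
If $\stw(G)\leq k$, then one can add edges to $G$ and order its vertices so that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for each vertex $v$, the set $L(v)$ of earlier neighbours of $v$ is a clique of size at most $k$;
\item at most two vertices are attached to any $k$-clique.
\end{enumerate}
\end{lem}

\begin{proof}
Take a $k$-simple tree-decomposition, make each bag a clique, and root the tree. Let $r(v)$ be the node of least depth whose bag contains $v$, and order the vertices by non-decreasing depth of $r(v)$. If $u\in L(v)$, then some bag $B_z$ contains $u$ and $v$, and $r(v)$ lies on the path from $r(u)$ to $z$. Hence $L(v)+v\subseteq B_{r(v)}$, which gives (a). If $w$ is attached to a $k$-clique $C$, then the $(k+1)$-clique $C+w$ is itself a bag. At most two bags contain $C$, which gives (b).
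\end{proof}

\section{Simple Treewidth Graphs}
\label{s:upper}

\upperthm*

\begin{proof}
We may assume that $G$ is ordered as in Lemma~\ref{lem:order}. We grow a set $S\subseteq V(G)$, the two factors, and an embedding of $G[S]$ in their product. At the start, $S=\varnothing$ and each factor is the single vertex $0$. A factor changes only by receiving a new vertex, numbered above all its old ones, with arcs to it from a clique of size at most $k-1$. So arcs always go from smaller to larger numbers, and by Observation~\ref{obs:leaf} the factors always have the required properties. We maintain two invariants:
\begin{enumerate}[label=\textbf{(I\arabic*):},leftmargin=4em]
\item $L(u)\subseteq S$ for each $u\in S$.
\item No vertex outside $S$ is attached to a diagonal $k$-clique of $G[S]$.
\end{enumerate}
By (I1), if $u\notin S$ then all neighbours of $u$ in $S$ belong to $L(u)$. It suffices to show that $S$ can be enlarged whenever $S\neq V(G)$.

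\medskip
\textbf{The first vertex.} Let $v$ be the earliest vertex outside $S$. Its neighbours in $S$ form the clique $C:=L(v)$, which by (I2) is not a diagonal $k$-clique. Since $|C|\leq k$, we may assume by symmetry that $|P_1(C)|\leq k-1$. Add to $\vec H_1$ a new vertex $x$ with in-neighbourhood $P_1(C)$. For $A\subseteq C$ let $m(A):=\max P_2(A)$, with $m(\varnothing):=0$. As $P_2(A)$ is a clique of $H_2$, we have $P_2(A)\subseteq N^-[m(A)]$. Therefore
\begin{equation}
\label{eq:adj}
\text{the point $(x,m(A))$ is adjacent to every vertex of $A$.}
\end{equation}
Place $v$ at $(x,m(C))$. This embeds $G[S+v]$, and (I1) holds for $S+v$. If (I2) also holds for $S+v$, we are done.

\medskip
\textbf{The second vertex.} Otherwise, some $w\notin S+v$ is attached to a diagonal $k$-clique $D\subseteq S+v$. By (I2) for $S$, we have $v\in D\subseteq C+v$. Fix $b\in C$ with $P_2(b)=m(C)=P_2(v)$. A diagonal clique containing $v$ must omit $b$. So $D=C-b+v$, and this is the only diagonal $k$-clique of $G[S+v]$ containing $v$. By (b), the only vertices attached to $D$ are $b$ and $w$. By (a), and (I1) for $S+v$, the set of neighbours of $w$ in $S+v$ is exactly $D=L(w)$.

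Since $k\geq 2$, there is a vertex $a\in C-b$ with $P_2(a)=m(C-b)$. Place $w$ at $(x,P_2(a))$, as in Figure~\ref{fig:step}. By \eqref{eq:adj}, this point is adjacent to all of $C-b$. Since $a$ and $v$ lie in the diagonal clique $D$, their second coordinates are distinct and adjacent. So the point is distinct from and adjacent to $v$, which is the only other vertex with first coordinate $x$. This embeds $G[S+v+w]$, and (I1) holds because $L(w)=D$.

A $k$-clique of $G[S+v+w]$ containing $w$ omits just one vertex of $D$. It therefore contains $a$ or $v$, each of which shares a coordinate with $w$, so it is not diagonal. Thus $D$ is the only new diagonal $k$-clique. Both vertices attached to $D$ have now been placed, so (I2) holds for $S+v+w$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[pt/.style={circle,fill,inner sep=1.8pt}]
\fill[gray!18] (4.15,0) rectangle (4.85,2.9);
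\node at (4.5,-0.3) {\small new column $x$};
\node[pt] (u) at (0,0) {};
\node[pt,label=below:$a$] (a) at (2.5,0.9) {};
\node[pt,label=above:$b$] (b) at (2.5,2.4) {};
\node[pt,label=above:$v$] (v) at (4.5,2.4) {};
\node[pt,label=below:$w$] (w) at (4.5,0.9) {};
\draw (u)--(b) (a)--(b) (b)--(v) (u)--(w) (a)--(w) (w)--(v);
\draw[red,very thick] (u)--(a) (a)--(v) (u)--(v);
\end{tikzpicture}
\caption{A step that places two vertices, for $k=3$. The three vertices on the left form $C$, and the thick triangle is $D$.}
\label{fig:step}
\end{figure}

\section{Lower Bounds on Treewidth}
\label{s:lower}

\lowerthm*

\begin{proof}
Let $n:=k^2(s+1)(t+1)+1$ and $G_0:=K_1$. Form $G_{r+1}$ from $G_r$ by adding, for each clique $C$ with $1\leq|C|\leq k$, a set of $n$ new vertices with neighbourhood $C$. Let $G:=G_{k^2}$. It contains $K_{k+1}$, so $\tw(G)=k$ by Observation~\ref{obs:leaf}.

Fix an embedding, and suppose that neither $P_1$ nor $P_2$ is injective on any $(k+1)$-clique. We show by induction that $G_{(j-1)k}$ has a diagonal $j$-clique for $j=1,\dots,k+1$. The case $j=1$ is trivial, and the case $j=k+1$ is a contradiction.

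Let $D$ be a diagonal $j$-clique of $G_{(j-1)k}$ with $j\leq k$, and let $m:=k+1-j$. We extend $D$ to a $(k+1)$-clique $K=D\cup\{v_1,\dots,v_m\}$ of $G_{jk}$, choosing $v_r$ in $G_{(j-1)k+r}$. Given the current clique $C_r:=D\cup\{v_1,\dots,v_{r-1}\}$, the box
\[
N^-[P_1(C_r)]\times N^-[P_2(C_r)]
\]
has fewer than $n$ points. So we can choose $v_r$ attached to $C_r$ and outside the box. This has two consequences:
\begin{enumerate}[label=(\roman*)]
\item For some $i\in\{1,2\}$ the vertex $v_r$ is \defn{$i$-fresh}, meaning that $P_i(v_r)\notin N^-[P_i(C_r)]$.
\item In the directed product, every vertex of $C_r$ sends an arc to $v_r$, since its in-neighbours all lie in the box.
\end{enumerate}

Let $i\in\{1,2\}$. If all of $v_1,\dots,v_m$ were $(3-i)$-fresh, then $P_{3-i}$ would be injective on $K$. So by (i), some $v_r$ is $i$-fresh, and in particular $P_i(v_r)\notin N^-[P_i(D)]$. On the other hand, $P_i(v_r)\in N^-[P_i(v_m)]$, by (ii) if $r<m$ and trivially if $r=m$. Hence $P_i(v_m)\notin P_i(D)$. This holds for both $i$, so $D+v_m$ is a diagonal $(j+1)$-clique of $G_{jk}$.
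\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Take the graph just constructed, with $k-1$ in place of $k$. By Observation~\ref{obs:leaf}, its simple treewidth is at most $k$. Adding a disjoint copy of $K_{k+1}$ makes it exactly $k$.
\end{proof}

\section{Simple Treewidth and Strong Products}
\label{s:strong}

\strongthm*

\begin{proof}
Note that $k\geq 3$. Let $G_0:=K_1$. For $r\neq 2k$, form $G_{r+1}$ from $G_r$ by adding, for each clique $C$ with $1\leq|C|\leq k-1$, a set of $k^2$ new vertices with neighbourhood $C$. Form $G_{2k+1}$ from $G_{2k}$ by adding, for each $k$-clique $C$, two new vertices $z_C,z'_C$ with neighbourhood $C$. Let $G:=G_{3k+1}$.

Hanging leaf bags as in Observation~\ref{obs:leaf} gives a tree-decomposition of $G_{2k}$ whose bags are distinct and have size at most $k$. Each $k$-clique $C$ is one of these bags. Replace it by $C+z_C$, and hang the bag $C+z'_C$ from it. The result is a $k$-simple tree-decomposition of $G_{2k+1}$. So $\stw(G)\leq k$ by Observation~\ref{obs:leaf}, with equality since $G$ contains $K_{k+1}$.

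Suppose that $G$ is embedded in $H_1\boxtimes H_2$, where $\tw(H_1)\leq p$ and $\tw(H_2)\leq q$. For a clique $C$, let $\Gamma(C)$ be the bipartite graph whose sides are disjoint copies of $P_1(C)$ and $P_2(C)$, with one edge $P_1(v)P_2(v)$ for each $v\in C$. Matchings in $\Gamma(C)$ correspond to diagonal subcliques of $C$. The sides are cliques of the factors, so they have at most $p+1$ and $q+1$ vertices. Thus
\begin{equation}
\label{eq:sides}
\text{$\Gamma(C)$ has at most $k-1$ vertices on each side, and at most $k+2$ in total.}
\end{equation}

Let $r\in\{0,k,2k+1\}$, and let $D$ be a diagonal $j$-clique of $G_r$ with $1\leq j\leq 3$. Extend $D$ one vertex at a time to a $k$-clique of $G_{r+k}$. If $C$ is the current clique, then $P_1(C)\times P_2(C)$ has fewer than $k^2$ points, so we may choose the next vertex outside it. Each new edge of $\Gamma$ then brings a new vertex. Hence the final graph $\Gamma$ is a forest with $k$ edges and at least $k+j$ vertices. We use this three times.

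First, taking $j=3$ and using \eqref{eq:sides}, we see that $G_{2k+1}$ has no diagonal $3$-clique.

Second, start from the vertex of $G_0$. By \eqref{eq:sides}, the resulting forest is not a star, so it has two disjoint edges. Thus $G_k$ has a diagonal $2$-clique.

Third, start from this $2$-clique. We obtain a $k$-clique $C$ of $G_{2k}$ such that $\Gamma(C)$ is a forest with $k$ edges and exactly $k+2$ vertices. It has two components and no three disjoint edges, so it consists of two stars. If their centres could be chosen on the same side, then the other side would have $k$ vertices, against \eqref{eq:sides}. So each star has at least two edges, and their centres $x,y$ lie on opposite sides.

One of $z_C,z'_C$, say $z_C$, corresponds to an edge $e\neq xy$. By \eqref{eq:sides} for $C+z_C$, both ends of $e$ lie in $\Gamma(C)$. As $e$ is neither $xy$ nor an edge of $\Gamma(C)$, it joins a leaf of one star to a leaf of the other. Each star has an edge disjoint from $e$, so $\Gamma(C+z_C)$ has three disjoint edges. This gives a diagonal $3$-clique in $G_{2k+1}$, a contradiction.
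\end{proof}

\end{document}
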